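\documentclass[12pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{oq}[thm]{Question}
\theoremstyle{definition}
\newtheorem{examp}[thm]{Example}
\newcommand\Z{\mathbb Z}
\newcommand\F{\mathbb F}
\newcommand\M{\mathcal M}
\newcommand\PP{\mathcal P}
\newcommand\B{\mathfrak B}
\newcommand\ee{\mathfrak e}
\newcommand\bphi{\boldsymbol\varphi}
\newcommand\bth{\boldsymbol\vartheta}
\newcommand\SL{\mathrm{SL}_2}
\newcommand\mat[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Primes admitting congruence families]{Finiteness of the primes admitting congruence families for generalized Frobenius partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

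\begin{abstract}
Congruence families modulo powers of a prime $p$ are known for the generalized Frobenius partition functions $c\phi_k$ and $c\psi_{k,\beta}$ for a few small primes. We prove that if $k\not\equiv4,6,8\pmod{12}$, then only finitely many primes $p$ admit any congruence $c\phi_k(p^mn+r)\equiv0\pmod p$, with $m$ and $r$ unrestricted. Hence only finitely many primes admit a congruence family, however late it starts and however slowly it grows. For odd $k$ the same holds for every $c\psi_{k,\beta}$. For the remaining $k$, all but finitely many such primes are non-ordinary for one of two explicit cusp forms. We also determine these primes for $k=2,3,5,7,11$, lift the Garvan--Sellers congruences to prime powers, and prove two statements conjectured by R.~Chen, including Ramanujan congruences modulo $13$ for $56$ colors.
\end{abstract}

\maketitle

\section{Introduction}

Andrews \cite{An} defined $c\phi_k(n)$, the number of $k$-colored generalized Frobenius partitions of $n$, as an extension of the ordinary partition function $c\phi_1(n)$. Jiang, Rolen and Woodbury \cite{JRW} placed $c\phi_k=c\psi_{k,k/2}$ in a finite system of functions $c\psi_{k,\beta}$, indexed by $\B_k:=\{\beta\in\frac k2+\Z:0\le\beta\le\frac k2\}$. The series $\sum_nc\psi_{k,\beta}(n)q^n$ is the coefficient of $\zeta^{\beta-k/2}$ in $G^k$, where
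\begin{equation}\label{eq:G}
G=G(q,\zeta):=(1+\zeta^{-1})\prod_{n\ge1}(1+\zeta q^n)(1+\zeta^{-1}q^n).
\end{equation}

Let $p\nmid 6k$ be a prime, and let $\delta_\alpha$ be the least nonnegative solution of $24k\delta_\alpha\equiv12\beta^2-2k^2\pmod{p^\alpha}$. A \emph{congruence family} is a sequence of congruences
\begin{equation}\label{eq:family}
c\psi_{k,\beta}(p^\alpha n+\delta_\alpha)\equiv0\pmod{p^{s(\alpha)}}\qquad(n\ge0)
\end{equation}
with $s(\alpha)\to\infty$. For $k=1$ there are Ramanujan's families for $p=5,7,11$, proved by Watson \cite{Wa} and Atkin \cite{At}. For $k=2$ and $p=5$ a family conjectured by Sellers was proved by Paule and Radu \cite{PR}. Garvan, Sellers and Smoot \cite{GSS} extended it to both values of $\beta$ and asked whether such systems exist for other $k$. Chen and Zhu \cite{CZ} developed a way of moving families from one $\beta$ to another, and found one with $k=3$, $p=5$ and $s(\alpha)=\lfloor\alpha/2\rfloor$.

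The known classification results concern progressions of modulus $p$. Congruences modulo $p$ on such progressions were classified by Kiming and Olsson \cite{KO} and Ahlgren and Boylan \cite{AB} for $c\phi_1$, by Dewar \cite{De} for $c\phi_2$, and by Ahlgren and Castillo \cite{AC} for $c\phi_5,c\phi_7,c\phi_{11},c\phi_{13}$. Choi \cite{Choi} showed that each $c\phi_k$ has only finitely many of them. Most recently, Chen \cite[Theorem 1.1]{Ch} proved that for $p\nmid6k$ the congruence $c\psi_{k,\beta}(pn+\delta_1)\equiv0\pmod p$ holds for all $\beta\in\B_k$ exactly when
\begin{equation}\label{eq:chen}
\begin{gathered}
p=5,\ k\equiv1,2\pmod 5;\qquad p=7,\ k\equiv1,4,5\pmod 7;\\
\text{or}\quad p=11,\ k\equiv1,5,7\pmod{11}.
\end{gathered}
\end{equation}

These results do not exclude a congruence family for any prime, because a family need not begin at $\alpha=1$. The family of Chen and Zhu does not. Chen \cite[Section 4]{Ch} therefore asked which congruences modulo $p$ hold on progressions of modulus $p^m$. In this paper we study that question with no restriction on $m$.

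\subsection{Finiteness of the set of primes}
Let $\PP(k,\beta)$ be the set of primes $p$ for which there are $m\ge1$ and $0\le r<p^m$ such that
\begin{equation}\label{eq:cong}
c\psi_{k,\beta}(p^mn+r)\equiv0\pmod p\qquad(n\ge0).
\end{equation}
It contains every prime for which $c\psi_{k,\beta}$ has a congruence family.

\begin{thm}\label{thm:main}
Let $k\ge1$ and $\beta\in\B_k$. If $4\mid k$, assume that $\beta=k/2$.
\begin{enumerate}
\item[(a)] If $k\not\equiv4,6,8\pmod{12}$, then $\PP(k,\beta)$ is finite, and an upper bound for its elements is effectively computable.
\item[(b)] Otherwise put $\kappa=(k,12)\in\{4,6\}$, and let $\mathbf g_\kappa$ be the cusp form of weight $7/2$ defined in \eqref{eq:gk}. Then all but finitely many $p\in\PP(k,\beta)$ satisfy $U_p^2\mathbf g_\kappa\equiv0\pmod p$.
\end{enumerate}
\end{thm}

Here $U_p\sum a(x)q^x=\sum a(px)q^x$. The difficulty is that the $U_p$-iterates of the generating function lie, modulo $p$, in spaces whose dimension grows with $p$ (compare \cite{FKO}), and no iterate may vanish. We first construct a correspondence that lowers the number of colors from $k$ to $\kappa=(k,12)$ and preserves congruences. We then show that an iterate which vanishes after the first step produces a nonzero cusp form of the fixed weight $7/2$. For $\kappa=1,2,3,12$ there is no such form.

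The second step is a half-integral analog of the classical pairing between non-ordinary forms of weights $w$ and $p+3-w$ (see \cite[Section 3]{Ed}). Its model is Serre's treatment of the coefficients of the $j$-function \cite[Section 6]{Se}.

\subsection{Complete lists for a small number of colors}
For small $k$ the same argument finds all the primes.

\begin{thm}\label{thm:small}
Let $k\in\{2,3,5,7,11\}$, $\beta\in\B_k$, and let $p\nmid6k$ be prime. The following are equivalent:
\begin{enumerate}
\item[(i)] $p\in\PP(k,\beta)$;
\item[(ii)] $c\psi_{k,\beta}$ has a congruence family modulo powers of $p$;
\item[(iii)] either $k\in\{2,3\}$ and $p=5$, or $k,p\in\{5,7,11\}$.
\end{enumerate}
\end{thm}

Thus $5$ is the only prime $p\ge5$ with a congruence family for two or three colors.

\subsection{Arbitrarily many colors}
Part (a) of the next theorem holds for every $k$. It shows that a system of families for all $\beta$ with $s(\alpha)\ge\lfloor\alpha/2\rfloor$ requires $p\le11$. Part (b) lifts the congruences of Garvan and Sellers \cite{GS} and Chen \cite[Theorem 3.3]{Ch} to prime powers.

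\begin{thm}\label{thm:many}
\textup{(a)} Let $p\ge11$ be a prime not dividing $k$. Then $c\psi_{k,\beta}(p^2n+\delta_2)\equiv0\pmod p$ for all $\beta\in\B_k$ and $n\ge0$ if and only if $p=11$ and $k\equiv1,5,7\pmod{11}$.

\textup{(b)} Let $\alpha\ge1$, $M\ge0$ and $k=k_1+p^\alpha M$. Then \eqref{eq:family} holds for this $\alpha$ and all $\beta\in\B_k$ in each of the following cases.
\begin{center}
\begin{tabular}{lcccc}
\toprule
$p$ & $5$ & $5$ & $7$ & $11$\\
$k_1$ & $1,2,7,11$ & $3$ & $1,5,11$ & $1,5,7$\\
$s(\alpha)$ & $\alpha$ & $\lfloor\alpha/2\rfloor$ & $\lfloor\alpha/2\rfloor+1$ & $\alpha$\\
\bottomrule
\end{tabular}
\end{center}
\end{thm}

Finally we prove Conjecture 4.2 of \cite{Ch}, and the congruences (4.5) and (4.6) found numerically there. They show that the least $m$ in \eqref{eq:cong} cannot be bounded uniformly in $k$, and that $\PP(k,\beta)$ can contain a prime $p\ge13$ not dividing $k$.

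\begin{thm}\label{thm:conj}
\textup{(a)} Let $m\ge1$ and $k=2+7^{2m}$. Then $c\psi_{k,\beta}(7^\alpha n+\delta_\alpha)\equiv0\pmod7$ for all $\beta\in\B_k$ and $n\ge0$ if and only if $\alpha\ge2m+1$.

\textup{(b)} For all $n\ge0$ we have $c\psi_{56,7}(13n+2)\equiv c\psi_{56,21}(13n+12)\equiv0\pmod{13}$.
\end{thm}

\subsection{Organization and notation}
Section \ref{sec:tools} collects the tools. Section \ref{sec:lower} lowers the number of colors, and Section \ref{sec:kernel} constructs the forms of weight $7/2$. Theorems \ref{thm:main} and \ref{thm:small} are proved in Section \ref{sec:proofs}, and Theorems \ref{thm:many} and \ref{thm:conj} in Section \ref{sec:many}. Section \ref{sec:open} describes what remains open.

We write $\ee(x)=e^{2\pi ix}$, $q=\ee(\tau)$, $\zeta=\ee(z)$ and $\theta=q\frac d{dq}$. Let $\widetilde\Gamma$ be the metaplectic cover of $\SL(\Z)$, generated by the usual lifts of $T=\mat1101$ and $S=\mat0{-1}10$. Let $\nu$ be the character of $\widetilde\Gamma$ attached to the Dedekind function $\eta$, let $\Delta=\eta^{24}$, and let $E_w$ be the Eisenstein series with constant term $1$. Congruences between rational numbers are understood $p$-adically.

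\section{Vector-valued modular forms and their reductions}\label{sec:tools}

\subsection{The representation $\rho_k$}
For $j\in\Z$ put
\[
e_j:=-\frac k{24}+\frac{j(k-j)}{2k},\qquad
\vartheta_{k,j}(\tau,z):=\sum_{l\equiv j\ (k)}(-1)^lq^{(k/2-l)^2/2k}\zeta^{k/2-l},
\]
and $\vartheta:=\vartheta_{1,0}$. Define $\varphi_{k,j}$ by either of the following identities, which are equivalent by the triple product formula:
\begin{equation}\label{eq:phi}
G^k=\sum_{j\in\Z}q^{-e_j}\varphi_{k,j}\,\zeta^{-j},\qquad
(\vartheta/\eta)^k=\sum_{j\bmod k}\varphi_{k,j}\,\vartheta_{k,j}.
\end{equation}
Then $\varphi_{k,j}$ depends only on $\pm j\bmod k$. For $0\le j\le k/2$ and $\beta=k/2-j$,
\[
\varphi_{k,j}=\sum_{n\ge0}c\psi_{k,\beta}(n)q^{n+e_j}=\binom kjq^{e_j}+\cdots
\]
is the function $f_{k,\beta}$ of \cite{CZ}. The condition $n\equiv\delta_\alpha\pmod{p^\alpha}$ says that $p^\alpha$ divides the exponent $n+e_j$.

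By Poisson summation, the column vector $\bth_k=(\vartheta_{k,j})_{j\bmod k}$ satisfies
\begin{equation}\label{eq:thetatr}
\bth_k|_{\frac12,\frac k2}\gamma=\nu(\gamma)^{2k}\,\overline{\rho_k(\gamma)}\,\bth_k\qquad(\gamma\in\widetilde\Gamma)
\end{equation}
for the Jacobi slash operator of \cite{EZ}, where $\rho_k$ is the unitary representation with
\[
\rho_k(T)=\operatorname{diag}(\ee(e_j)),\qquad \rho_k(S)_{j,l}=\ee(1/8)\,k^{-1/2}\,\ee(jl/k).
\]
A \emph{form of weight $w$ and type $\rho_k$} is a weakly holomorphic vector $\mathbf F=(F_j)_{j\bmod k}$ that is symmetric ($F_j=F_{-j}$) and satisfies $\mathbf F|_w\gamma=\rho_k(\gamma)\mathbf F$. By \eqref{eq:phi}, $\bphi_k=(\varphi_{k,j})$ has weight $-1/2$ and type $\rho_k$; this is \cite[Theorem 1.1]{CZ}.

The representation $\rho_k$ is a twist of the Weil representation of the root lattice $A_{k-1}$ by a power of $\nu$. It has finite image, and on symmetric vectors $\nu\rho_k$ is trivial on $\Gamma(N_k)$, where $N_k=\operatorname{lcm}(24,2k)$. Note that $N_k=24$ when $k\mid12$.

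\subsection{Modular forms modulo $p$}
Let $24\mid N$ and let $p\ge7$ be a prime not dividing $N$. Fix a prime $\mathfrak p$ of $\overline{\mathbb Q}$ above $p$. Let $\M_0$ be the coordinate ring of the connected affine modular curve $Y(N)$ over $\overline\F_p$. We identify it with the ring of reductions of the $\mathfrak p$-integral $q$-expansions of weakly holomorphic modular functions on $\Gamma(N)$. For $w\in\frac12\Z$ put
\[
\M_w:=\eta^{2w}\M_0,\qquad(\eta^{2w}u)|\gamma:=\nu(\gamma)^{2w}\eta^{2w}(u|\gamma).
\]
Forms of type $\rho_k$ modulo $p$ are defined by means of this action, with $N=N_k$. We use the following standard facts (see \cite{Ka1,Ka2}).

\begin{enumerate}
\item[(F1)] The action is compatible with reduction modulo $\mathfrak p$. For even $w$, the invariant elements of $\M_w$ are the isobaric polynomials in $E_4,E_6,\Delta^{-1}$. Those with no negative exponents are polynomials in $E_4,E_6$.
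\item[(F2)] We have $E_{p-1}\equiv1$, so $\M_{w-(p-1)}\subset\M_w$, compatibly with the action. An element $\eta^{2w}u$ lies in this subspace if and only if $u$ vanishes at all supersingular points. The form $E_2\equiv E_{p+1}\in\M_{p+1}$ vanishes at no supersingular point.
\item[(F3)] For $h\in\M_w$ we have $\partial h:=\theta h-\frac w{12}E_2h\in\M_{w+2}$. Hence $\theta$ maps $\M_w$ to $\M_{w+p+1}$, and it commutes with the action.
\end{enumerate}

The \emph{filtration} $\omega(h)$ of $0\neq h\in\M_w$ is the least $w'\in w+(p-1)\Z$ with $h\in\M_{w'}$. For $g,h\in\M_w$ write $g\sim h$ if $g-ch\in\M_{w-(p-1)}$ for a constant $c\neq0$. In every use below, $c$ depends only on $p$ and the weights. By (F2), such relations can be multiplied, and factors $E_2$ can be cancelled from them. By (F3), if $h\in\M_w$ and $p\nmid w(w+1)\cdots(w+t-1)$, then
\begin{equation}\label{eq:climb}
\theta^th\sim E_2^th\ \text{ in }\M_{w+t(p+1)},\qquad\text{and}\qquad\omega(\theta^th)=w+t(p+1)\ \text{ if }\omega(h)=w.
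\end{equation}

We call $h$ \emph{holomorphic} (a \emph{cusp form}) if every $h|\gamma$ has only nonnegative (positive) exponents. A holomorphic form of weight $0$ is constant, and one of negative weight is zero. So a nonzero holomorphic form in $\M_w$ with $w<p-1$ has filtration $w$.

Define a semilinear version of $U_p$ by
\[
C\sum a(x)q^x:=\sum a(px)^{1/p}q^x,\qquad\text{so that}\qquad(Ch)^p=h-\theta^{p-1}h.
\]
Then $C(g^ph)=g\,Ch$ and $C\theta=0$. Moreover $C^mh=0$ if and only if $U_p^mh=0$, and $C=U_p$ on series over $\F_p$. Put
\[
w_1:=\tfrac p2-1,\qquad w_2:=p-\tfrac32,
\]
and note that $\M_{-1/2}\subset\M_{w_2}$.

\begin{lemm}\label{lem:C}
The operator $C$ maps $\M_{w_2}$ to $\M_{w_1}$ and $\M_{w_1}$ to $\M_{w_2}$, and it commutes with the action of $\widetilde\Gamma$.
\end{lemm}
\begin{proof}
Let $h\in\M_w$ with $w\in\{w_1,w_2\}$, and put $g=h-\theta^{p-1}h\in\M_{w+p^2-1}$. For a large $w'\equiv w+\frac{p-1}2\pmod{p-1}$ we have $g\in\M_{pw'}$. The function $g/\eta^{2pw'}$ on the smooth curve $Y(N)$ has zero differential, so it is a $p$-th power in $\M_0$. Thus $Ch\in\M_{w'}$.

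If $Ch\neq0$, then (F2) gives $p\,\omega(Ch)=\omega(g)\le w+p^2-1$, so $\omega(Ch)<p+1$. Both $w_1+p-1$ and $w_2+p-1$ exceed $p+1$, which proves the first assertion. The second holds because $\theta$ and the $p$-th power map commute with the action.
\end{proof}

Let $\rho^{(p)}$ be obtained from the reduction of $\rho$ by raising all matrix entries to the $p$-th power. If $\kappa\mid12$, the entries of $\rho_\kappa$ lie in $\Z[1/6,\ee(1/24)]$ and so reduce into $\F_{p^2}$. In that case both $C$ and the componentwise $p$-th power interchange the types $\rho_\kappa$ and $\rho_\kappa^{(p)}$.

\subsection{A basis for the forms of type $\rho_k$}
Let $Y=\zeta^{1/2}-\zeta^{-1/2}$, and let $\wp=\frac1{12}+Y^{-2}+O(q)$ be the Weierstrass function divided by $(2\pi i)^2$. For $0\le i\le k/2$ the Jacobi form $(\vartheta/\eta)^k\wp^i$ is holomorphic in $z$, so
\[
(\vartheta/\eta)^k\wp^i=\sum_{j\bmod k}\varphi^{(i)}_{k,j}\,\vartheta_{k,j}.
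\]
The vector $\bphi_k^{(i)}$ has type $\rho_k$, weight $2i-\frac12$ and coefficients in $\Z[1/6]$, and $\varphi^{(i)}_{k,j}=O(q^{e_j})$. The next lemma is a form of \cite[Theorem 9.3]{EZ}; the same basis is used in \cite[Section 2]{Ch}.

\begin{lemm}\label{lem:basis}
Let $\mathbf g$ be a form modulo $p$ of type $\rho_k$ and weight $w\equiv-\frac12\pmod2$. Suppose that $g_j=O(q^{e_j-L})$ for $0\le j\le k/2$, where $L\in\Z$. Then
\[
\Delta^L\mathbf g=\sum_{0\le i\le k/2}a_i\,\bphi_k^{(i)},
\]
where $a_i$ is an isobaric polynomial in $E_4,E_6$ of weight $w+\frac12+12L-2i$.
\end{lemm}
\begin{proof}
Put $D=\lfloor k/2\rfloor+1$ and $W=\det(\varphi^{(i)}_{k,j})_{0\le i,j<D}$. It has weight $D(2D-3)/2$ and a unitary character, and it is $O(q^{\sum e_j})$ with $\sum_{j<D}e_j=D(2D-3)/24$. So it is a constant multiple of $\eta^{D(2D-3)}$.

Up to sign, the constant is the determinant of the coefficients of $\zeta^{k/2-j}$ in $Y^k(\frac1{12}+Y^{-2})^i$. Row operations replace these polynomials by $Y^{k-2i}$, which gives a unitriangular matrix. Hence $W=\pm\eta^{D(2D-3)}$.

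By Cramer's rule $a_i=W_i/W$, where $W_i$ is obtained from $W$ by replacing $\bphi_k^{(i)}$ with $\Delta^L\mathbf g$. Thus $a_i$ is invariant and has no negative exponents, and (F1) applies.
\end{proof}

For $k\ge4$ put
\begin{equation}\label{eq:gk}
\mathbf g_k:=\bphi_k^{(2)}-\tfrac1{144}E_4\,\bphi_k.
\end{equation}
The corresponding Jacobi form begins with $q^{k/12}(\frac16Y^{k-2}+Y^{k-4})$. So the component $j=0$ of $\mathbf g_k$ is $O(q^{e_0+1})$, and the component $j=1$ is $-\frac16q^{e_1}+\cdots$. In particular $\mathbf g_4$ and $\mathbf g_6$ are nonzero cusp forms.

\begin{lemm}\label{lem:72}
Let $\kappa\mid12$. A cusp form modulo $p$ of weight $7/2$ and type $\rho_\kappa$ is zero if $\kappa\in\{1,2,3,12\}$, and is a multiple of $\mathbf g_\kappa$ if $\kappa\in\{4,6\}$.
\end{lemm}
\begin{proof}
The exponents of its $j$-th component are positive and congruent to $e_j$ modulo $1$, and $e_j\le\kappa/12\le1$. So Lemma \ref{lem:basis} applies with $L=0$, and the form is $aE_4\bphi_\kappa+b\,\mathbf g_\kappa$, the second term being absent for $\kappa\le3$. Since $e_0<0$, we have $a=0$. For $\kappa=12$ we also have $e_1=-1/24$, so $b=0$.
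\end{proof}

\section{Lowering the number of colors}\label{sec:lower}

In this section we work over $\mathbb C$. Put $\kappa=(k,12)$ and $n=k/\kappa$. The construction is an analog of the adjoint of the operator $V_n$ of \cite[Section 4]{EZ}. The point is that it can be made from a single component of $\bphi_k$ without giving zero.

\begin{prop}\label{prop:lower}
Let $j_0\in\Z$, and assume that $4\nmid k$ or $j_0=0$. There is a nonzero form $\mathbf F$ of weight $-1/2$ and type $\rho_\kappa$ whose components are linear combinations, with algebraic coefficients, of the functions
\begin{equation}\label{eq:translates}
(\varphi_{k,j_0}|_{-\frac12}\gamma)\Big(\frac{a\tau+b}d\Big)\qquad(\gamma\in\widetilde\Gamma,\ ad=n,\ 0\le b<d).
\end{equation}
\end{prop}
\begin{proof}
\textbf{Step 1: a vector made from one component.} Let $(\mathbf v_j)$ be the standard basis of $\mathbb C^k$, and define
\[
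\Pi v:=\sum_{R\in\rho_k(\widetilde\Gamma)}(Rv)_{j_0}\,R^{-1}\mathbf v_{j_0}.
\]
The operator $\Pi$ commutes with $\rho_k$. It therefore preserves symmetric vectors, because $\rho_k(S^2)$ is a scalar multiple of $\mathbf v_j\mapsto\mathbf v_{-j}$. Moreover
\begin{equation}\label{eq:pos}
\langle\Pi v,v\rangle=\sum_R|(Rv)_{j_0}|^2\ge\frac1k\Big|\sum_j\ee(jj_0/k)v_j\Big|^2.
\end{equation}
The vector $\mathbf H:=\Pi\bphi_k$ has type $\rho_k$, and its components are linear combinations of the $\varphi_{k,j_0}|\gamma$.

\textbf{Step 2: the trace.} The integer $n$ is coprime to $12/\kappa$. Hence $\kappa(n-1)$ is even and $12\mid\kappa(n^2-1)$. Define $J\colon\mathbb C^k\to\mathbb C^\kappa$ by $(Jv)_l=(-1)^{(n-1)l}v_{nl}$. Comparing the series gives
\[
J\bth_k(\tau,z)=\bth_\kappa(n\tau,nz).
\]
For $\gamma=\mat abcd\in\Gamma_0(n)$ put $\gamma'=\mat a{nb}{c/n}d$. The matrices $\gamma'$ form the group $\Gamma^0(n)$. By the standard criterion for eta-quotients \cite[Theorem 1.64]{On}, $\eta(\tau)^{2k}/\eta(n\tau)^{2\kappa}$ has trivial character on $\Gamma_0(n)$. That is, $\nu(\gamma)^{2k}=\nu(\gamma')^{2\kappa}$. Since the $\vartheta_{k,j}$ are linearly independent, \eqref{eq:thetatr} now gives $J\rho_k(\gamma)=\rho_\kappa(\gamma')J$.

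It follows that $\mathbf K(\tau):=J\mathbf H(\tau/n)$ transforms with $\rho_\kappa$ under $\Gamma^0(n)$. Therefore
\[
\mathbf F:=\sum_{\gamma\in\Gamma^0(n)\backslash\SL(\Z)}\rho_\kappa(\gamma)^{-1}\,\mathbf K|_{-\frac12}\gamma
\]
has type $\rho_\kappa$. Writing $\mat100n\gamma=\gamma''\mat ab0d$ with $\gamma''\in\SL(\Z)$, we see that its components have the required shape.

The value $d=1$ occurs only for the coset of $S$. The $l$-th component of that term is
\begin{equation}\label{eq:Sterm}
n^{-1/2}\big(\rho_\kappa(S)^{-1}J\rho_k(S)\mathbf H(n\tau)\big)_l=\frac1n\sum_{j\equiv l+(k-\kappa)/2\ (\kappa)}H_j(n\tau).
\end{equation}
Every other term has $d\ge2$, and all its exponents are at least $-kn/(24d^2)$.

\textbf{Step 3: $\mathbf F\neq0$ for $k\ge13$.} For every divisor $d\ge2$ of $n$ we have $k-12+12/k>k/d^2$. This holds for $k\ge15$ because $d\ge2$, and for $k=13,14$ because $d\ge7$. It says that $ne_1<-kn/(24d^2)$, so only \eqref{eq:Sterm} contributes to $q^{ne_1}$. The coefficient of $q^{e_1}$ in $\bphi_k$ is $kv$, where $v=\mathbf v_1+\mathbf v_{-1}$. It thus suffices to show that $\sum_{j\equiv1\,(\kappa)}(\Pi v)_j\neq0$.

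As $\Pi$ commutes with $\rho_k(T)$, the vector $\Pi v$ is supported on $O:=\{j\bmod k: e_j\equiv e_1\bmod1\}$. This is the group of solutions of $j^2\equiv1$ modulo $k$ for odd $k$, and modulo $2k$ for even $k$. Put
\[
O':=\{\sigma\in O:\sigma\equiv\pm1\bmod\kappa\},\qquad u:=\sum_{\sigma\in O'}\mathbf v_\sigma.
\]
Since $\Pi v$ is symmetric, we must show that $\langle\Pi v,u\rangle\neq0$.

By \cite[Theorem 4.2]{CZ}, a matrix congruent to $\mat a00{a^{-1}}$ modulo $24k$ sends $\varphi_{k,j}$ to $\varphi_{k,aj}$ times a root of unity independent of $j$. So on symmetric vectors $\Pi$ commutes with the permutations $\mathbf v_j\mapsto\mathbf v_{\sigma j}$ for $\sigma\in O'$. Averaging over them gives
\[
\langle\Pi v,u\rangle=\frac2{|O'|}\langle\Pi u,u\rangle.
\]
By \eqref{eq:pos}, this is positive if $\sum_{\sigma\in O'}\ee(\sigma j_0/k)\neq0$. That is clear for $j_0=0$. If $4\nmid k$, then $O'$ consists of all square roots of $1$ modulo $k$. By the Chinese remainder theorem the sum is then, up to sign, a product of factors $2\cos(2\pi t/Q)$ with $t\in\Z$ and $Q$ an odd prime power. None of these is zero.

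\textbf{Step 4: $\mathbf F\neq0$ for $k\le12$.} The coefficient of $q^{-k/24}$ in $\mathbf H$ is $\Pi\mathbf v_0$, and $\langle\Pi\mathbf v_0,\mathbf v_0\rangle>0$ by \eqref{eq:pos}. If $k\mid12$, then $\mathbf F=\mathbf H\neq0$.

If $k=11$, then $\mathbf v_0$ spans an eigenspace of $\rho_k(T)$, so $\Pi\mathbf v_0$ is a nonzero multiple of $\mathbf v_0$. Then \eqref{eq:Sterm} contains $q^{-121/24}$, which no other term does.

If $k\in\{5,7,8,9,10\}$, then $n$ is prime, and the cosets are represented by $S$ and $T^b$ with $0\le b<n$. The only negative exponent of $\bphi_k$ is $-k/24$, so \eqref{eq:Sterm} does not contain $q^{-\kappa/24}$. Each $T^b$ contributes $\langle\Pi\mathbf v_0,\mathbf v_0\rangle q^{-\kappa/24}$ to $F_0$. Hence $F_0\neq0$.
\end{proof}

\begin{examp}
For $k=5$ and $\mathbf H=\bphi_5$, Step 2 gives
\[
5\mathbf F=\sum_{j\bmod5}\varphi_{5,j}(5\tau)+25\sum_{t\ge0}c\phi_5(5t)q^{t-1/24}=q^{-25/24}+25q^{-1/24}+196910q^{23/24}+\cdots,
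\]
which is $\eta^{-1}(E_4^3/\Delta-720)$.
\end{examp}

\section{The kernel of $U_p$ and forms of weight $7/2$}\label{sec:kernel}

We return to forms modulo $p\ge7$. The first two lemmas are theta-cycle computations of the kind used in \cite{KO,AB,AC,Ch}.

\begin{lemm}\label{lem:even}
If $h\in\M_{w_1}$, then $\theta^2h\in\M_{p/2+3}$ and $(Ch)^p\sim E_2^{p-3}\theta^2h$ in $\M_{pw_2}$. In particular, if $Ch=0$, then $\theta^2h\in\M_{4-p/2}$.
\end{lemm}
\begin{proof}
Since $w_1\equiv-1\pmod p$ and $\theta E_2=(E_2^2-E_4)/12$, we have $\theta^2h=\partial^2h+E_4h/144$. This lies in $\M_{p/2+3}$, and $p/2+3\equiv3\pmod p$. Now apply \eqref{eq:climb} to $(Ch)^p=h-\theta^{p-3}(\theta^2h)$.
\end{proof}

Put $w_3:=p(\frac p2+3)=\frac72+\frac{p+7}2(p-1)$.

\begin{lemm}\label{lem:odd}
If $g\in\M_{w_3-(p-1)}$ and $\theta^{(p-5)/2}g\in\M_{w_2}$, then $g\in\M_{7/2}$.
\end{lemm}
\begin{proof}
Otherwise $\omega(g)=\frac72+i(p-1)$ with $1\le i\le\frac{p+5}2$. For $0\le t\le\frac{p-7}2$, the number $2(\omega(g)+t)$ is congruent modulo $p$ to the odd integer $7-2i+2t$, which lies between $2-p$ and $p-2$. By \eqref{eq:climb}, $\theta^{(p-5)/2}g$ has filtration $\omega(g)+\frac{p-5}2(p+1)>w_2$, a contradiction.
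\end{proof}

The additional input is the action of Frobenius on the supersingular points.

\begin{lemm}\label{lem:frob}
Let $N=24$. There is a bijection $h\mapsto h^*$ of each $\M_w$ that commutes with $C$ and with the action of $\widetilde\Gamma$, is $\F_{p^2}$-linear, and maps the cusp forms onto themselves. For $w>0$ it satisfies
\[
h^{p^2}\sim E_2^{(p-1)w}h^*\qquad\text{in }\M_{p^2w}.
\]
\end{lemm}
\begin{proof}
Let $h^\phi$ be obtained by raising the coefficients of $h$ to the power $p^2$. Since $p^2\equiv1\pmod{24}$, the curve $Y(24)$, the action of $\SL(\Z/24)$ on it and the values of $\nu$ are defined over $\F_{p^2}$. So $\phi$ preserves $\M_w$ and commutes with $\widetilde\Gamma$. Let $\sigma\in\widetilde\Gamma$ lift the central element $-pI\in\SL(\Z/24)$, and put $h^*=h^\phi|\sigma$. All assertions except the last are now clear.

Every supersingular elliptic curve has a model over $\F_{p^2}$ whose Frobenius endomorphism is $-p$. So the $p^2$-power Frobenius acts on the supersingular points of $Y(24)$ as $\sigma$ does. Hence $u^{p^2}-u^*$ vanishes at these points for every $u\in\M_0$.

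Next, the expansion $\eta=\sum_{t\ge1}\big(\frac{12}t\big)q^{t^2/24}$ gives
\[
\theta^{(p-1)/2}\eta=\Big(\frac{24}p\Big)\Big(\eta-\Big(\frac{12}p\Big)\eta^{p^2}\Big).
\]
By \eqref{eq:climb}, $\eta^{p^2}\sim E_2^{(p-1)/2}\eta$. The assertion for $h=\eta^{2w}u$ follows by multiplying these relations.
\end{proof}

We can now prove the main result of this section.

\begin{prop}\label{prop:key}
Let $\kappa\mid12$, and let $p\ge11$, or $p=7$ and $\kappa\le3$. Let $\mathbf h\neq0$ be a cusp form modulo $p$ of weight $w_1$ and type $\rho_\kappa^{(p)}$.
\begin{enumerate}
\item[(a)] We have $C\mathbf h\neq0$.
\item[(b)] If $C^2\mathbf h=0$, then $\kappa\in\{4,6\}$ and $C^2\mathbf g_\kappa=0$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Suppose $C\mathbf h=0$. By Lemma \ref{lem:even}, $\theta^2\mathbf h$ is a cusp form of weight $4-p/2$. If $p\ge11$, it is zero. If $p=7$, each of its components is a constant multiple of $\eta$. But for $\kappa\le3$ the exponents of $h_j$ are congruent to $7e_j\in\frac1{24}\{17,10,4,3,11\}$ modulo $1$, so again $\theta^2\mathbf h=0$. Then $\mathbf h=\theta^{p-1}\mathbf h=0$, a contradiction.

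(b) Put $\mathbf h_1=C\mathbf h$, a nonzero cusp form of weight $w_2$ and type $\rho_\kappa$. Let $\mathbf h'$ be the cusp form of weight $w_1$ and type $\rho_\kappa^{(p)}$ with $(\mathbf h')^*=\mathbf h$. Lemma \ref{lem:even}, raised to the $p$-th power, and Lemma \ref{lem:frob} give
\[
E_2^{p(p-3)}(\theta^2\mathbf h')^p\sim(C\mathbf h')^{p^2}\sim E_2^{(p-1)w_2}\,\mathbf h_1.
\]
Now $(p-1)w_2-p(p-3)=\frac{p+3}2$. Cancelling the power of $E_2$ and using \eqref{eq:climb}, we obtain
\[
(\theta^2\mathbf h')^p\sim E_2^{(p+3)/2}\mathbf h_1\sim\theta^{(p+3)/2}\mathbf h_1\qquad\text{in weight }w_3.
\]
The implied constant is the same for all components. So for some $c\neq0$,
\[
\mathbf g:=\theta^{(p+3)/2}\mathbf h_1-c\,(\theta^2\mathbf h')^p
\]
is a cusp form of type $\rho_\kappa$ and weight $w_3-(p-1)$.

Since $C\mathbf h_1=0$ and $\theta$ kills $p$-th powers, $\theta^{(p-5)/2}\mathbf g=\theta^{p-1}\mathbf h_1=\mathbf h_1$. Thus $\mathbf g\neq0$, and $\mathbf g$ has weight $7/2$ by Lemma \ref{lem:odd}. By Lemma \ref{lem:72}, $\kappa\in\{4,6\}$ and $\mathbf g$ is a nonzero multiple of $\mathbf g_\kappa$. Finally $C\mathbf g=-c^{1/p}\theta^2\mathbf h'$, so $C^2\mathbf g=0$.
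\end{proof}

\section{Congruences for a fixed number of colors}\label{sec:proofs}

\subsection{Reduction to the progression $p^mn+\delta_m$}
We combine Radu's square class argument \cite{Ra} with the filtration argument of Kiming and Olsson \cite{KO}. We need the following form of the $q$-expansion principle \cite[VII, Corollaire 3.12]{DR}. Let $\Xi$ be a modular form of integral weight on $\Gamma(L)$ with coefficients in $\Z[\ee(1/L)]$, and let $\Xi\equiv0\pmod{\mathfrak p}$. Then $\Xi|\gamma\equiv0\pmod{\mathfrak p}$ for all $\gamma\in\Gamma_0(p^t)$, where $p^t\,\|\,L$.

\begin{prop}\label{prop:canon}
Let $p\ge7$, $p\nmid k$ and $k<2p-1$, and suppose that no negative exponent of $\bphi_k$ is divisible by $p$. If \eqref{eq:cong} holds, then $C^m\varphi_{k,j}=0$ for $j=k/2-\beta$.
\end{prop}
\begin{proof}
Write $\varphi=\varphi_{k,j}=\sum a(x)q^x$, $N=N_k$, $x_0=r+e_j$ and $s_t=Nt/p^m$. The hypothesis is that
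\[
\varphi^{[x_0]}:=\sum_{x\equiv x_0\ (p^m)}a(x)q^x=p^{-m}\sum_{t\bmod p^m}\ee(-x_0s_t)\,\varphi(\tau+s_t)\equiv0\pmod p.
\]
If $p^m\mid x_0$ we are done. Suppose that $p^\mu\,\|\,x_0$ with $\mu<m$.

Take $\gamma=\mat abcd\in\Gamma(N)$ with $c=Np^M$ and $M$ large. Any unit modulo $p^m$ can be realized by $d$. We have $\mat1{s_t}01\gamma=\gamma_t\mat1{d^2s_t}01$, where $\gamma_t\in\Gamma(N)$ has bottom row $(c,\,d-cd^2s_t)$. On $\Gamma(N)$ the multiplier of $\varphi$ is the Kronecker symbol of the bottom row, and this has the same value for $\gamma_t$ as for $\gamma$. Hence $\varphi^{[x_0]}|\gamma=\pm\varphi^{[x_0/d^2]}$. Apply the $q$-expansion principle to $\eta\varphi^{[x_0]}$ times a large power of $\Delta$. It shows that $a(x)\equiv0\pmod p$ whenever $x/x_0$ is the square of a $p$-adic unit.

So the exponents of $h:=C^\mu\varphi$ avoid one nonzero square class modulo $p$, and
\begin{equation}\label{eq:KO}
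\theta^{(p+1)/2}h=\pm\theta h.
\end{equation}
We claim that $h=0$, which suffices. Suppose not. If $\mu=0$, then $\eta^kh$ is holomorphic of weight $(k-1)/2<p-1$, so $\omega(h)=-1/2$. If $\mu>0$, then $h$ is holomorphic, so $\omega(h)\in\{w_1,w_2\}$ by Lemma \ref{lem:C}.

If $\omega(h)$ is $-1/2$ or $w_2$, then by \eqref{eq:climb} the two sides of \eqref{eq:KO} have the different filtrations $\omega(h)+(p+1)^2/2$ and $\omega(h)+p+1$.

If $\omega(h)=w_1$, then $\omega(\theta h)=3p/2$. By Lemma \ref{lem:even}, the nonzero holomorphic form $\theta^2h$ has filtration $p/2+3$, or possibly $1/2$ when $p=7$. This is congruent to $3$ or $4$ modulo $p$. So \eqref{eq:climb} gives $\omega(\theta^{(p+1)/2}h)>\frac{p-3}2(p+1)>3p/2$, which again contradicts \eqref{eq:KO}.
\end{proof}

\subsection{The first application of $U_p$}
We need a vector-valued version of Choi's finiteness theorem \cite{Choi}, and we include a proof.

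\begin{lemm}\label{lem:signs}
Let $\mathbf F=\sum\mathbf a(x)q^x\neq0$ be a complex form of weight $-1/2$ and type $\rho_\kappa$. For no choice of signs $\varepsilon(x)=\pm1$ is $\mathbf F_\varepsilon:=\sum\varepsilon(x)x^2\mathbf a(x)q^x$ a form of weight $7/2$ and type $\rho_\kappa$.
\end{lemm}
\begin{proof}
Suppose it is. The exponents of each component lie in one class modulo $1$. So with $\tau=t+iy$, Parseval's identity gives
\begin{equation}\label{eq:pars}
\int_{-1/2}^{1/2}\|\mathbf F_\varepsilon(\tau)\|^2\,dt=\int_{-1/2}^{1/2}\|\theta^2\mathbf F(\tau)\|^2\,dt.
\end{equation}
Since the weight of $\mathbf F$ is negative, its least exponent $-P$ is negative. Put
\[
\Lambda(\tau)=P^2\|\mathbf a(-P)\|\,|\tau^{-7/2}\ee(P/\tau)|,
\]
and let $y\to0$.

For $|t|\le y$ we have $\operatorname{Im}(-1/\tau)\ge1/(2y)$. We use the transformation under $S$, the unitarity of $\rho_\kappa(S)$, and
\[
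\theta^2\big(\tau^{1/2}\ee(P/\tau)\big)=P^2\tau^{-7/2}\ee(P/\tau)\Big(1+\frac\tau{2\pi iP}+O(\tau^2)\Big).
\]
Uniformly in this range they give
\[
\|\mathbf F_\varepsilon\|=\Lambda\cdot\big(1+O(y^2)\big),\qquad\|\theta^2\mathbf F\|=\Lambda\cdot\Big(1+\frac y{2\pi P}+O(y^2)\Big).
\]
Also $\int_{|t|\le y}\Lambda^2\,dt\gg e^{4\pi P/y}$, as one sees from the range $|t|\le y^2$.

For $y\le|t|\le1/2$, every point equivalent to $\tau$ has imaginary part at most $1/(2y)$. There both integrands are $O(y^{-A}e^{2\pi P/y})$ for some $A$. So the right side of \eqref{eq:pars} divided by the left is $1+y/(\pi P)+O(y^2)$, a contradiction.
\end{proof}

\begin{prop}\label{prop:first}
Let $\mathbf F$ be as in Lemma \ref{lem:signs}, with coefficients in a number field and bounded denominators. Then $C\mathbf F\neq0$ modulo $\mathfrak p$ for all $p$ beyond an effectively computable bound.
\end{prop}
\begin{proof}
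Choose $L$ with $F_j=O(q^{e_j-L})$ for $0\le j\le\kappa/2$. Let $\mathbf b_1,\dots,\mathbf b_t$ be the products $E_4^aE_6^b\Delta^{-L}\bphi_\kappa^{(i)}$ of weight $7/2$. They are linearly independent, because $W\neq0$ in the proof of Lemma \ref{lem:basis}.

By Lemma \ref{lem:signs}, for each $\varepsilon$ the matrix of coefficients of $\mathbf F_\varepsilon,\mathbf b_1,\dots,\mathbf b_t$ has a nonzero minor of size $t+1$. A minor involves only finitely many signs. By compactness, there is a $B$ such that for every $\varepsilon$ one such minor uses only exponents $x\le B$. We can find $B$ by trying $1,2,\dots$ in turn. These nonzero minors form a finite set of algebraic numbers.

Now suppose $C\mathbf F=0$, and put $\mathbf g=\theta^{(p+3)/2}\mathbf F$. It has weight $w_3-(p-1)$, and $\theta^{(p-5)/2}\mathbf g=\mathbf F$. By Lemmas \ref{lem:odd} and \ref{lem:basis}, $\mathbf g$ is a linear combination of the reductions of the $\mathbf b_i$. By Euler's criterion, $\mathbf g$ is also the reduction of some $\mathbf F_\varepsilon$. So $\mathfrak p$ divides one of the finitely many minors.
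\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Put $j_0=k/2-\beta$, and let $\mathbf F$ be the form given by Proposition \ref{prop:lower}. Let $p\in\PP(k,\beta)$, and take $p\ge11$ so large that
\begin{itemize}
\item Propositions \ref{prop:canon} and \ref{prop:first} apply,
\item the constants expressing $\mathbf F$ in terms of \eqref{eq:translates} are $\mathfrak p$-integral, and
\item no negative exponent of $\mathbf F$ is divisible by $p$.
\end{itemize}
All these bounds are effective.

By Proposition \ref{prop:canon}, $C^m\varphi_{k,j_0}=0$ for some $m$. By Lemma \ref{lem:C}, $C^m$ kills every $\varphi_{k,j_0}|\gamma$. The substitution in \eqref{eq:translates} multiplies exponents by the $p$-adic unit $a/d$. Hence $C^m\mathbf F=0$.

In particular the constant term of $\mathbf F$ vanishes modulo $\mathfrak p$, so $C\mathbf F$ is a cusp form. It is nonzero by Proposition \ref{prop:first}. Let $\mathbf h$ be the last nonzero term of the sequence $C\mathbf F,C^3\mathbf F,C^5\mathbf F,\dots$. It is a cusp form of weight $w_1$ and type $\rho_\kappa^{(p)}$ with $C^2\mathbf h=0$. By Proposition \ref{prop:key}, $\kappa\in\{4,6\}$ and $U_p^2\mathbf g_\kappa\equiv0\pmod p$. Since $\kappa\in\{4,6\}$ means $k\equiv4,6,8\pmod{12}$, both parts follow.\qed

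\subsection{Proof of Theorem \ref{thm:small}}\label{ss:small}
Write $\eta^{-1}=\sum a_1(x)q^x$, with $a_1(x)=0$ for $x\notin-\frac1{24}+\Z$. For $k=5,7,11$, the identities of Kolitsch (see \cite{Ko} and \cite[(1.8)]{Ch}) and Chen \cite[Theorem 3.1]{Ch} read
\begin{equation}\label{eq:kol}
\varphi_{k,0}=\sum_{x\in e_0+\Z}\big(a_1(x/k)+k\,a_1(kx)\big)q^x,\qquad
\varphi_{k,j}=k\sum_{x\in e_j+\Z}a_1(kx)q^x\quad(k\nmid j).
\end{equation}
So for $p\neq k$ Ramanujan's families pass to these $k$ and all $\beta$, with the same $s(\alpha)$. Together with \cite{PR,GSS} for $k=2$ and \cite[Theorem 1.4]{CZ} for $k=3$, this shows that (iii) implies (ii). Clearly (ii) implies (i).

Assume (i). If $p=5$, then (iii) holds, so let $p\ge7$. The only negative exponents of $\bphi_k$ are $-k/24$ and, for $k=11$, $-1/264$. By Proposition \ref{prop:canon}, $C^m\varphi_{k,j}=0$ for some $m$ and $j$.

The functions $\varphi_{k,l}$ with $0\le l\le k/2$ have their exponents in distinct classes modulo $1$. So applying $S$ gives $C^m\varphi_{k,0}=0$, and applying $S$ once more gives $C^m\bphi_k=0$. We claim that $C\bphi_k=0$. Then (iii) follows from \eqref{eq:chen}.

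For $k=2,3$ the vector $C\bphi_k$ is a cusp form, and the claim follows from Proposition \ref{prop:key}.

Let $k\in\{5,7,11\}$. The cusp forms of weight $w_1$ and type $\rho_1^{(p)}$ with coefficients in $\F_p$ form a finite group containing $U_p\eta^{-1}$. By Proposition \ref{prop:key}, $U_p^2$ is an automorphism of it. Hence $U_p^M\eta^{-1}\equiv U_p\eta^{-1}$ for some odd $M\ge m$. By \eqref{eq:kol}, $U_p\varphi_{k,0}\equiv U_p^M\varphi_{k,0}\equiv0$. Applying $S$ gives the claim.\qed

\section{Congruences with arbitrarily many colors}\label{sec:many}

\subsection{Proof of Theorem \ref{thm:many}}
(a) Suppose $C^2\bphi_k=0$, and put $\mathbf h=C\bphi_k$. By Lemma \ref{lem:even}, $(\theta^2\mathbf h)^p$ is a form of type $\rho_k$ and weight $p(4-p/2)<-1/2$. The exponents of its $j$-th component are among those of $\varphi_{k,j}$. So it is zero, by Lemma \ref{lem:basis} with $L=0$. Hence $\mathbf h=\theta^{p-1}\mathbf h=0$. Thus $C^2\bphi_k=0$ if and only if $C\bphi_k=0$, and \eqref{eq:chen} completes the proof.

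(b) Put $s(0)=0$. For $k_1$ colors, \eqref{eq:family} holds for all $\alpha$ and $\beta$, by \cite{Wa,At} and Section \ref{ss:small}. In each case $\mu-s(\mu)$ is nondecreasing in $\mu$. With $\theta_\zeta=\zeta\frac d{d\zeta}$, consider the heat operator
\[
\mathcal L_k:=\theta-\frac k{24}-\frac{\theta_\zeta}2-\frac{\theta_\zeta^2}{2k},
\]
which multiplies $q^n\zeta^{-j}$ by $n+e_j$.

Let $cq^n\zeta^{-j}$ be a term of $G^{k_1}$, and let $x$ be its eigenvalue under $\mathcal L_{k_1}$. By \eqref{eq:phi}, $c$ is the coefficient of $q^x$ in $\varphi_{k_1,j}$. If $p^\alpha\mid x$, then $p^{\alpha-s(\alpha)}c\equiv0\pmod{p^\alpha}$. If $p^\mu\,\|\,x$ with $\mu<\alpha$, then $p^{s(\mu)}\mid c$, so $p^{\alpha-s(\alpha)}c/x$ is $p$-integral. Hence there is a $p$-integral series $H$ with
\[
p^{\alpha-s(\alpha)}G^{k_1}\equiv\mathcal L_{k_1}H\pmod{p^\alpha}.
\]
Modulo $p^\alpha$ we have $\mathcal L_k\equiv\mathcal L_{k_1}$, and both $\theta$ and $\theta_\zeta$ kill $G^{p^\alpha M}$. Therefore
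\[
p^{\alpha-s(\alpha)}G^k\equiv\mathcal L_k\big(H\,G^{p^\alpha M}\big)\pmod{p^\alpha}.
\]
On the right, every term whose eigenvalue under $\mathcal L_k$ is divisible by $p^\alpha$ vanishes modulo $p^\alpha$. This gives \eqref{eq:family}.\qed

\subsection{Proof of Theorem \ref{thm:conj}}
Let $k=k_1+Qk_2$, where $Q=p^\mu$, $\mu\ge1$ and $p\nmid6k_1k_2$. Then $G^k\equiv G^{k_1}\,G(q^Q,\zeta^Q)^{k_2}\pmod p$. For $j=j_1+Qj_2$ we have
\[
\frac{j_1^2}{2k_1}+\frac{Qj_2^2}{2k_2}-\frac{j^2}{2k}=\frac{Q(k_2j_1-k_1j_2)^2}{2kk_1k_2}.
\]
Comparing coefficients in \eqref{eq:phi} and applying $U_p^\mu$, we obtain
\begin{equation}\label{eq:conv}
U_p^\mu\varphi_{k,j}\equiv\sum_{j_1+Qj_2=j}(U_p^\mu\varphi_{k_1,j_1})\,\varphi_{k_2,j_2}\,q^{(k_2j_1-k_1j_2)^2/(2kk_1k_2)}\pmod p.
\end{equation}

(a) Let $p=7$. The vector $C^{2m}\bphi_2$ is a cusp form of weight $11/2$ and type $\rho_2$, and it is nonzero by Theorem \ref{thm:small}. By Lemma \ref{lem:basis}, every such cusp form is a combination of $E_6\bphi_2$ and $E_4\bphi_2^{(1)}$ in which $q^{e_0}$ cancels. So it is unique up to a scalar.

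Put $\Theta_l=\sum_{t\equiv l\,(2)}q^{t^2/4}$. Under $S$ the vector $(\Theta_0,\Theta_1)$ is multiplied by $\frac{1-i}2\mat111{-1}$. Since $(\frac{1-i}2)^7\equiv\frac{1+i}2$ and $\eta^4|S=-\eta^4$, the vector $\eta^4(\Theta_1^7,-\Theta_0^7)$ is a cusp form modulo $7$ of weight $11/2$ and type $\rho_2$. So $C^{2m}\bphi_2=c\,\eta^4(\Theta_1^7,-\Theta_0^7)$ with $c\neq0$.

Now \eqref{eq:conv}, with $k_1=2$, $k_2=1$ and $t=j_1-2j_2$, gives
\[
U_7^{2m}\varphi_{k,j}\equiv c\,\eta^3\Big(\Theta_1^7\sum_{\substack{t\equiv j\ (k)\\t\text{ even}}}q^{t^2/4k}-\Theta_0^7\sum_{\substack{t\equiv j\ (k)\\t\text{ odd}}}q^{t^2/4k}\Big)\pmod7.
\]
For $j=1$ this begins with $-cq^{1/8+1/(4k)}$, so the congruence fails for $\alpha\le2m$.

On the other hand, $\eta^3=\sum_{u\ge1}\big(\frac{-4}u\big)u\,q^{u^2/8}$. We have $u^2/8+t^2/(4k)\equiv(u^2+t^2)/8\pmod7$, and this vanishes only if $7\mid u$, in which case the coefficient $u$ vanishes. Hence $U_7^{2m+1}\varphi_{k,j}\equiv0$ for all $j$.

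(b) Let $p=13$ and $\mathbf h=C\bphi_4$. It is a cusp form of weight $11/2$ and type $\rho_4^{(13)}$. The exponents of $h_0,h_1,h_2$ are congruent to $\frac{20}{24},\frac{17}{24},\frac8{24}$ modulo $1$, and $\rho_4^{(13)}(S)=-\rho_4(S)$. The map $(v_j)\mapsto((-1)^jv_{j+2})$ commutes with $\rho_4(S)$, and $\eta^{12}|S=-\eta^{12}$.

It follows that $((-1)^jh_{j+2}/\eta^{12})_j$ has weight $-1/2$ and type $\rho_4$, and that its $j$-th component is $O(q^{e_j})$ for $j=0,1,2$. By Lemma \ref{lem:basis} it is a constant multiple of $\bphi_4$. So $h_j=c\,(-1)^j\eta^{12}\varphi_{4,j+2}$.

Apply \eqref{eq:conv} with $k_1=k_2=4$, $Q=13$ and $j=7u$, where $u$ is odd. Then $j_1+2\equiv u-j_2\pmod4$ and $j_1-j_2=7(u-2j_2)$. Thus
\[
U_{13}\varphi_{56,7u}\equiv c\,\eta^{12}\sum_{l\in\Z}(-1)^{u-l}\varphi_{4,u-l}\,\varphi_{4,l}\,q^{7(u-2l)^2/16}\pmod{13}.
\]
The substitution $l\mapsto u-l$ changes the sign of the sum, so the sum is zero. The values $u=3$ and $u=1$ correspond to $\beta=7$ and $\beta=21$, with $\delta_1=2$ and $\delta_1=12$.\qed

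\section{Further observations and open questions}\label{sec:open}

For $k\equiv4,6,8\pmod{12}$ we have not proved that $\PP(k,k/2)$ is finite. At a prime with $U_p^2\mathbf g_\kappa\equiv0$, the operator $U_p^2$ may have a kernel in weight $w_1$, and we cannot exclude that $U_p\mathbf F$ lies in its generalized kernel. The restriction to $\beta=k/2$ when $4\mid k$ has a different source: it is used only for the exponential sum in Step 3 of Proposition \ref{prop:lower}.

\begin{oq}
Is $\PP(k,\beta)$ finite for every $k$ and $\beta$?
\end{oq}

The bound in Theorem \ref{thm:main} depends on $k$, and Theorem \ref{thm:conj}(b) shows that a single function $c\psi_{k,\beta}$ can have a congruence for a prime $p\ge13$ not dividing $k$. We know of no such example that holds for all $\beta$, or that extends to a family.

\begin{oq}
Is there a congruence family \eqref{eq:family} for some $k$, $\beta$ and some prime $p\ge13$ not dividing $k$?
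\end{oq}

\end{document}
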